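# Optimal Event Complexity of Forward Event-Chain Monte Carlo: Provable Acceleration on Strongly Log-Concave Targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Piecewise deterministic samplers are compared by the number of velocity jumps, or events, needed to produce an independent sample. For smooth, strongly convex potentials on $\mathbb R^d$ with condition number $\kappa$, the best guarantee so far is of order $d\sqrt\kappa$, achieved by the Bouncy Particle Sampler (BPS). Forward Event-Chain Monte Carlo (FECMC) is known to gain a constant factor over BPS for the potential of a standard Gaussian target.

We prove that the worst-case gain is polynomial and essentially the largest possible. On every such target, FECMC relaxes in $L^2$ within $O\big((d+\sqrt{\kappa d})\log(e\min\{d,\kappa\})\big)$ events. On an anisotropic Gaussian target, every velocity-jump sampler needs $\Omega(d+\sqrt{\kappa d})$ events, and BPS needs $\Omega(d\sqrt\kappa)$ for every refreshment rate. Finally, after dummy coordinates are appended to the target, FECMC reaches high accuracy from a cold start with $\widetilde O(d+\sqrt{\kappa d})$ gradient evaluations, improving the $\widetilde O(d\sqrt\kappa)$ bound for BPS.

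## 1. Introduction

Samplers built on piecewise deterministic Markov processes (PDMPs; Davis, 1984) travel along straight lines and change velocity at random times. They come from computational physics (Bernard et al., 2009; Peters and de With, 2012) and include BPS (Bouchard-Côté et al., 2018), the Zig-Zag sampler (Bierkens et al., 2019) and FECMC (Michel et al., 2020). They differ in the rule applied at an event. BPS reflects the velocity. FECMC redraws its component along the gradient and changes the rest very little. Since events require gradient evaluations, the basic design question is which rule needs the fewest.

Shiba and Kamatani (2026) compared the two rules for the potential of a standard Gaussian target as $d\to\infty$. Both samplers need order $d$ events, and FECMC gains a factor of about eight. In their experiments the gain grows with anisotropy, an effect outside the scope of their limit. Two questions remain. Can the choice of rule change the *order* of the cost? If so, which rule is best?

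We answer both for strongly log-concave targets. In Section 3 we show that FECMC relaxes in $d+\sqrt{\kappa d}$ events, up to the factor $\log(e\min\{d,\kappa\})$. The bound is non-asymptotic and covers all square-integrable observables. We also obtain the same order of gradient evaluations from a cold start, up to logarithms. In Section 4 we show that no velocity-jump sampler does better in the worst case, and that two natural competitors do polynomially worse.

| Sampler | Events per relaxation time, worst case |
|---|---|
| Any velocity-jump sampler | $\Omega(d+\sqrt{\kappa d})$ |
| FECMC keeping the orthogonal component | $O\big((d+\sqrt{\kappa d})\log(e\min\{d,\kappa\})\big)$ |
| BPS, any refreshment rate | $\Omega(d\sqrt\kappa)$ |
| FECMC redrawing the orthogonal component at every event | $\Omega(\kappa d)$ |

The gap comes from the role of global refreshment. In BPS, refreshments must be frequent for the potential to relax, but rare for the particle to cross a wide direction of the target. In FECMC, the events themselves relax the potential, and this conflict disappears.

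## 2. Background and Setting

### 2.1. Complexity Bounds for PDMP Samplers

Scaling limits describe selected observables of structured targets (Deligiannidis et al., 2021; Bierkens et al., 2022; Shiba and Kamatani, 2026). Bounds for general targets come from hypocoercivity (Andrieu et al., 2021). For an $m$-strongly convex potential, Lu and Wang (2022) bounded the relaxation time of BPS by $O(\sqrt{d/m})$, which amounts to $O(d\sqrt\kappa)$ events. They left open whether a dimension-free rate is possible. Lu and Luo (2026a,b) proved that $\widetilde O(d\sqrt\kappa)$ gradient evaluations suffice for BPS from a cold start. Eberle et al. (2025) gave an explicit rate for the version of FECMC that redraws the whole velocity at every event. These are the closest earlier results.

As for lower bounds, Eberle and Lörler (2024) showed that lifting a diffusion gives at most a square-root speed-up. Chevallier (2026) proved an $\Omega(\sqrt d)$ bound for PDMP samplers in a different formulation.

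Algorithms outside the class of Section 2.3 can depend more mildly on $d$. Examples are the bound $\widetilde O(\kappa^{2/3}d^{1/3})$ of Chen, Chewi, Rakhlin and Zhang (2026) and the warm-start bound $\widetilde O(\kappa^{1/2}d^{1/4})$ of Chen, Chewi, Lu and Zhang (2026). Our optimality statement concerns velocity-jump samplers only.

### 2.2. Setting and Notation

**Assumption 2.1.** The target is $\pi\propto e^{-U}$, where $U\in C^2(\mathbb R^d)$ and $mI\preceq\nabla^2U\preceq LI$ with $m>0$. We put $\kappa=L/m$ and $d_\kappa=\min\{d,\kappa\}$.

This assumption is in force throughout. The velocity law is $\mu$, and $\nu=\pi\otimes\mu$. Norms and inner products are those of $L^2(\nu)$, and $\Pi$ denotes averaging over $v\sim\mu$. Densities are taken with respect to $\nu$ or $\pi$. The symbol $\lesssim$ hides universal constants, and $t_\pm=\max\{\pm t,0\}$. For $z=(x,v)$ we write
$$
g=|\nabla U|,\qquad n=\nabla U/g,\qquad a=v\cdot n,\qquad v^\perp=v-an,\qquad r=v\cdot\nabla U=ga .
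$$
We also set $G=\mathrm E_\pi g$ and $\Gamma=G+\sqrt L$. Integration by parts gives $\mathrm E_\pi g^2=\mathrm E_\pi\Delta U\in[md,Ld]$, so $\Gamma\le2\sqrt{Ld}$.

### 2.3. Piecewise Deterministic Monte Carlo

Let $0<\int|v|\,d\mu<\infty$. Consider a process that follows $\dot x=v$ and, at rate $\lambda(z)$, changes its velocity according to a kernel $Q$. Its generator is
$$
\mathcal L\psi=v\cdot\nabla_x\psi+\lambda\,(Q\psi-\psi).
$$
We call it a *velocity-jump sampler* if the measure $J(dz,dz')=\nu(dz)\lambda(z)Q(z,dz')$ has finite mass $\bar\lambda$ and second marginal $(\lambda-r)\nu$. The last condition is the infinitesimal form of the invariance of $\nu$, and it forces $\lambda\ge r_+$. BPS, Zig-Zag and FECMC all belong to this class.

Let $P_t$ be the semigroup, acting on centered functions in $L^2(\nu)$. The *relaxation time* and the *event complexity* are
$$
t_{\rm rel}=\inf\{t:\|P_t\|\le e^{-1}\},\qquad \mathcal C=\bar\lambda\,t_{\rm rel}.
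$$
Thus $\mathcal C$ is the mean number of jumps, refreshments included, in one relaxation time at stationarity. It is unchanged by a rescaling of time.

### 2.4. The FECMC Algorithm

Unless stated otherwise, $\mu=\mathcal N(0,I)$. At the constant rate $\rho$, the velocity is redrawn from $\mu$. At rate $r_+$, it is replaced by $-Rn+w'$, constructed as follows.

**Step 1.** Draw $R$ independently from the Rayleigh density $te^{-t^2/2}$ on $t>0$.

**Step 2.** Draw $w'\in n^\perp$ from a kernel acting on $w=v^\perp$. We require that, when $w$ is standard Gaussian in $n^\perp$, so is $w'$, and that for some $p\in[0,1]$,
$$
\mathrm E[w'\mid w]=(1-p)w,\qquad \mathrm E[w\mid w']=(1-p)w'. \tag{2.1}
$$

The parameter $p$ measures the noise put into the orthogonal component. Keeping $w'=w$ gives $p=0$, and an independent draw gives $p=1$. For $d\ge3$, the orthogonal switch of Michel et al. (2020), applied with probability $p_0$, gives $p=2p_0/(d-1)$. The mean event rate is $\bar\lambda=G/\sqrt{2\pi}+\rho$.

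## 3. Complexity Analysis of FECMC

Theorem 3.1 is proved in Appendix A, using the estimates of Appendix B. Theorem 3.5 is proved in Appendix C.

### 3.1. Relaxation

**Theorem 3.1 (Relaxation Time of FECMC).** *If $\sqrt m\le\rho\le\sqrt{md}$, then*
$$
t_{\rm rel}\lesssim\frac\rho m+\frac{d+\sqrt{\kappa d}}{\Gamma}\,\log\frac{e\,md}{\rho^2}+\frac{p\,\Gamma}{m}.
$$

**Corollary 3.2 (Event Complexity).** *With $\rho=\sqrt{md/d_\kappa}$,*
$$
\mathcal C\lesssim(d+\sqrt{\kappa d})\log(e\,d_\kappa)+p\,\kappa d .
$$
*With $\rho=\sqrt m$, the same bound holds with $\log(ed)$ in place of $\log(e\,d_\kappa)$.*

**Remark 3.3 (ESS per Event).** Since $\|P_t\|\le e^{1-t/t_{\rm rel}}$, the stationary time average of any $h\in L^2(\nu)$ over $[0,T]$ has variance at most $2e\,t_{\rm rel}\mathrm{Var}_\nu(h)/T$. Hence $2e\,\mathcal C$ events yield one effective sample for every observable. The orthogonal noise does not affect the bound as long as $p\le1/\kappa+1/\sqrt{\kappa d}$. With the orthogonal switch, the last term is $O(\kappa)$.

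Shiba and Kamatani (2026) use spherical velocities. After a rescaling of time, their sampler with $\rho>0$ is covered by the next statement.

**Proposition 3.4 (Spherical Velocities).** *Let $d\ge3$ and let $\mu$ be uniform on the sphere of radius $\sqrt d$. Draw $R$ from the law of $a$ weighted by $a_+$. Let Step 2 map $\theta=v^\perp/|v^\perp|$ to $\theta'$, with the uniform law replacing the Gaussian one in (2.1). Take $-Rn+\sqrt{d-R^2}\,\theta'$ as the new velocity. Then Theorem 3.1 and Corollary 3.2 hold with $p+d^{-2}$ in place of $p$.*

### 3.2. Cold Start

An $L^2$ bound loses a factor $d\log\kappa$ when the process starts near the minimizer $x_*$ of $U$. We avoid this loss by appending stiff Gaussian coordinates, which keep the event rate high throughout the transient phase. They require no additional evaluations of $\nabla U$.

**Theorem 3.5 (Cold Start).** *Let $\varepsilon\in(0,1/2)$ and $N=\lceil C_1(d\log(2\kappa)+\log(1/\varepsilon))\rceil$, where $C_1$ is a sufficiently large universal constant. Run FECMC with $w'=w$ and $\rho=\sqrt m$ on the potential*
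$$
U^+(y,\tilde y)=U(y)+\tfrac L2|\tilde y|^2,\qquad (y,\tilde y)\in\mathbb R^d\times\mathbb R^{N-d},
$$
*started from $\mathcal N((x_*,0),L^{-1}I)\otimes\mathcal N(0,I)$. There is a time $S$, determined by the refreshment times and by $(N,m,L,\varepsilon)$, at which the first $d$ coordinates satisfy*
$$
\|\mathrm{Law}(Y_S)-\pi\|_{\rm TV}\le\varepsilon .
$$
*The path up to $S$ can be simulated exactly with an expected number of evaluations of $\nabla U$ of order at most*
$$
(N+\sqrt{\kappa N})\log^4(N/\varepsilon)=\widetilde O(d+\sqrt{\kappa d}).
$$

### 3.3. Proof Strategy

We test the forward equation against functions that are linear in $v$. Define
$$
k(a)=a_+\big(a+\sqrt{\pi/2}\big),\qquad\text{so that }\mathrm E_\mu k(a)=1 .
$$
For a vector field $\phi(x)$,
$$
\mathcal L(v\cdot\phi)=v^\top\nabla\phi\,v-k(a)\,\nabla U\cdot\phi-p\,r_+\,v^\perp\cdot\phi-\rho\,v\cdot\phi. \tag{3.1}
$$
Hamiltonian dynamics would have $1$ in place of $k(a)$. The defect $(k-1)\nabla U\cdot\phi$ can be larger than the other terms by a factor $\sqrt d$. Lu and Wang (2022) and Lu and Luo (2026b) control the analogous defect of BPS by refreshment alone. We keep their test functions, but control the defect by the dissipation at events, which acts at the much higher rate $g$. This is possible because the defect depends on $v$ only through $a$, the variable that FECMC redraws.

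Two obstacles arise: the event rate $g|a|$ degenerates both when $a$ is small and when $g$ is small. In $L^2$, the first costs a logarithm (Lemma B.3). The second is handled by a weighted inequality (Lemma A.2), which produces the order $d+\sqrt{\kappa d}$.

For the cold start we take $\phi$ to be the Brenier displacement, following Lu (2026) and Lu and Luo (2026b). We apply it to the law at the end of one refreshment interval, so no time derivative of the transport map is needed. The dummy coordinates bound $g$ from below and prevent $a$ from lingering near zero (Lemma C.1).

## 4. Efficiency of FECMC and BPS

Let $\pi_i$ be the centered Gaussian law with independent coordinates, of variance $1/m$ in coordinate $i$ and $1/L$ in all the others. The proofs for this section are in Appendix D.

### 4.1. A Lower Bound for All Velocity-Jump Samplers

The following elementary bound shows that Corollary 3.2 is sharp. The velocity law is fixed before the target is chosen, which excludes preconditioning. The rate and the kernel may depend on the target arbitrarily.

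**Theorem 4.1 (Optimality).** *Let $d\ge2$. For every velocity law $\mu$ there is an index $i$ such that every velocity-jump sampler for $\pi_i\otimes\mu$ satisfies $\mathcal C\gtrsim d+\sqrt{\kappa d}$.*

### 4.2. Too Little and Too Much Randomization

**Theorem 4.2 (Polynomial Separation).** *Let $d\ge4$, let the target be $\pi_1$, and let $\rho\ge0$ be arbitrary.*

1. *BPS, with $\mu$ standard Gaussian or uniform on the sphere of radius $\sqrt d$, satisfies $t_{\rm rel}\gtrsim\sqrt{d/m}$ and $\mathcal C\gtrsim d\sqrt\kappa$.*
2. *FECMC with Gaussian velocities and $w'$ independent of $w$ satisfies $\mathcal C\gtrsim\kappa d$.*

**Remark 4.3 (Comparison with BPS).** Part 1 shows that the rate of Lu and Wang (2022) cannot be improved. On $\pi_1$, FECMC with $p=0$ beats every tuning of BPS by a factor of order at least $\sqrt{d_\kappa}/\log(e\,d_\kappa)$. For bounded $\kappa$, both samplers need order $d$ events, in agreement with Shiba and Kamatani (2026). Part 2 shows that the term $p\kappa d$ is sharp at $p=1$, the case studied by Eberle et al. (2025).

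## 5. Conclusion

Up to a logarithm, the worst-case event complexity of velocity-jump sampling on strongly log-concave targets is $d+\sqrt{\kappa d}$. It is attained by redrawing the velocity along the gradient and keeping it in the other directions. A rule with less randomness, or one with more, can lose a polynomial factor.

Three points are left open. We do not know whether the factor $\log(e\,d_\kappa)$ is necessary. Our proof uses a positive refreshment rate, so the case $\rho=0$, $p>0$ is not covered. Finally, we have not proved the cold-start bound without the dummy coordinates.

## Appendix A. Relaxation in $L^2$

### A.1. Test Functions

Put $T=m^{-1/2}$. In this appendix, norms and integrals are taken over $[0,T]$ as well. We use the divergence lemma of Cao et al. (2023), in the form given by Lu and Wang (2022, Lemma 2.1). Its hypotheses hold under Assumption 2.1.

**Lemma A.1 (Divergence Lemma).** *Let $h\in L^2(dt\otimes\pi)$ have mean zero. There are a function $\phi_0$ and a vector field $\phi$, both in $H^1(dt\otimes\pi)$ and vanishing at $t=0$ and $t=T$, such that*
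$$
-\partial_t\phi_0-\operatorname{div}\phi+\nabla U\cdot\phi=h,\qquad m\|(\phi_0,\phi)\|^2+\|\nabla_{t,x}(\phi_0,\phi)\|^2\lesssim\|h\|^2 .
$$

**Lemma A.2 (Weighted Estimates).** *The function $W=\nabla U\cdot\phi$ satisfies*
$$
\|W\|^2\lesssim d\|h\|^2,\qquad\int\frac{W^2}g\lesssim\frac{d+\sqrt{\kappa d}}\Gamma\|h\|^2,\qquad\int g|\phi|^2\lesssim\frac\Gamma m\|h\|^2 .
$$

*Proof.* The first bound follows from $W=h+\partial_t\phi_0+\operatorname{div}\phi$ and $|\operatorname{div}\phi|\le\sqrt d\,|\nabla\phi|_{\rm HS}$.

Lemmas A.1 and B.2 give $\|(g-G)\phi\|^2\lesssim\kappa\|h\|^2$. The third bound follows because $\int g|\phi|^2\le G\|\phi\|^2+\|(g-G)\phi\|\,\|\phi\|$.

For the second bound, note that $W^2/g\le|W||\phi|$. Hence
$$
\int\frac{W^2}g\lesssim\sqrt{d/m}\,\|h\|^2=\frac{\sqrt{\kappa d}}{\sqrt L}\|h\|^2,
$$
which suffices if $G\le\sqrt L$. Otherwise $\Gamma\le2G$, and we split the integral at $g=G/2$. Since $1\le2|g-G|/G$ on $\{g<G/2\}$,
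$$
\int\frac{W^2}g\le\frac2G\|W\|^2+\frac2G\|W\|\,\|(g-G)\phi\|\lesssim\frac{d+\sqrt{\kappa d}}G\|h\|^2 .\qquad\square
$$

### A.2. Proof of Theorem 3.1

Let $f_0$ be bounded and centered, and put $f_t=P_t^*f_0$ and $h=\Pi f$. Let $\mathcal E=\|f_0\|^2_{L^2(\nu)}-\|f_T\|^2_{L^2(\nu)}$. By (B.1),
$$
\mathcal E=2\rho\|f-h\|^2+\frac1{\sqrt{2\pi}}\int g\;\mathrm E\big[(f^{\rm in}-f^{\rm out})^2\big]\,d\pi\,dt. \tag{A.1}
$$
Here $f^{\rm in}=f_t(x,Rn+w)$ and $f^{\rm out}=f_t(x,-R'n+w')$. The Rayleigh variables $R,R'$ and the Gaussian pair $(w,w')$ of Step 2 are mutually independent.

Take $(\phi_0,\phi)$ from Lemma A.1 and put $\psi=\phi_0+v\cdot\phi$. Dynkin's formula gives $\langle f,(\partial_t+\mathcal L)\psi\rangle=0$. This holds first for smooth compactly supported test functions, and then by density, since $f$ is bounded and $g\in L^2(\pi)$.

Let $b$ be the function of Lemma B.3 with $\delta=\rho^2/(md)$. By (3.1) and Lemma A.1,
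$$
\|h\|^2=\langle f,\Xi\rangle-\langle f,(k-b)W\rangle-p\,\langle f,r_+v^\perp\cdot\phi\rangle, \tag{A.2}
$$
where
$$
\Xi=v\cdot(\nabla\phi_0+\partial_t\phi-\rho\phi)+(v^\top\nabla\phi\,v-\operatorname{div}\phi)-(b-1)W .
$$

*First term.* We have $\Pi\Xi=0$, and $\mathrm{Var}_\mu(v^\top Mv)\le2|M|_{\rm HS}^2$ for every matrix $M$. Lemmas A.1, A.2 and B.3 therefore give
$$
\|\Xi\|\lesssim\Big(1+\frac\rho{\sqrt m}+\sqrt{\delta d}\Big)\|h\|\lesssim\frac\rho{\sqrt m}\|h\|.
$$
By (A.1), $|\langle f,\Xi\rangle|\le\|f-h\|\,\|\Xi\|\lesssim(\rho\mathcal E/m)^{1/2}\|h\|$.

*Second term.* Fix $(t,x)$ and let $F(a)=\mathrm Ef_t(x,an+w)$. Jensen's inequality gives $\mathrm E(F(R)-F(-R'))^2\le\mathrm E(f^{\rm in}-f^{\rm out})^2$. Lemma B.3, the Cauchy–Schwarz inequality and (A.1) yield
$$
|\langle f,(k-b)W\rangle|^2\lesssim\log(e/\delta)\;\mathcal E\int\frac{W^2}g .
$$

*Third term.* Fix $(t,x)$ and put $\Lambda=(w-(1-p)w')\cdot\phi$. By (2.1),
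$$
\mathrm E[f^{\rm out}\Lambda]=0,\qquad\mathrm E[f^{\rm in}\Lambda]=p(2-p)\,\mathrm E[f^{\rm in}\,w\cdot\phi],\qquad\mathrm E\Lambda^2\le p(2-p)|\phi|^2 .
$$
Hence $|p\,\mathrm E[f^{\rm in}w\cdot\phi]|^2\le p|\phi|^2\,\mathrm E(f^{\rm in}-f^{\rm out})^2$. Integrating with the weight $g/\sqrt{2\pi}$ gives
$$
|p\langle f,r_+v^\perp\cdot\phi\rangle|^2\lesssim p\,\mathcal E\int g|\phi|^2 .
$$

*Final step.* Let $\mathcal T$ be the right-hand side in Theorem 3.1, and note that $\mathcal T\ge\rho/m\ge T\ge1/\rho$. The three estimates and Lemma A.2 turn (A.2) into $\|h\|^2\lesssim\mathcal T\mathcal E$. Also, $\|f-h\|^2\le\mathcal E/(2\rho)$. Since $\|f_t\|_{L^2(\nu)}$ is nonincreasing,
$$
T\|f_T\|^2_{L^2(\nu)}\le\|f\|^2\le C\mathcal T\big(\|f_0\|_{L^2(\nu)}^2-\|f_T\|_{L^2(\nu)}^2\big).
$$
By density, $\|P_T\|^2\le(1+T/(C\mathcal T))^{-1}$. Iterating gives $t_{\rm rel}\lesssim\mathcal T$. $\square$

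### A.3. Proofs of Corollary 3.2 and Proposition 3.4

*Proof of Corollary 3.2.* Lemma B.2 implies $\mathrm{Var}_\pi g\le2L$. Thus $\rho^2\le md\le G^2+2L$, and so $\bar\lambda\lesssim\Gamma$. Multiply the bound of Theorem 3.1 by $\Gamma$ and use $\Gamma\le2\sqrt{Ld}$. For both choices of $\rho$, the first term is at most $2d\sqrt{\kappa/d_\kappa}=2\max\{d,\sqrt{\kappa d}\}$. $\square$

*Proof of Proposition 3.4.* Now $a$ is symmetric with unit variance, and its density and moments are bounded uniformly in $d\ge3$. Replace $1/\sqrt{2\pi}$ by $\mathrm Ea_+\asymp1$, and $\sqrt{\pi/2}$ by $\mathrm ER$. Then $\mathrm Ek=1$, and Lemma B.3 holds with the same proof. The bound $\mathrm{Var}_\mu(v^\top Mv)\le2|M|_{\rm HS}^2$ also holds on the sphere.

Only the third term of (A.2) changes. With $\sigma(a)=\sqrt{d-a^2}$ and $\bar\sigma=\mathrm E\sigma(R)$, the orthogonal part of (3.1) becomes
$$
-p\,\bar\sigma\,r_+\,\theta\cdot\phi+(\bar\sigma-\sigma(a))\,r_+\,\theta\cdot\phi .
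$$
The first summand is treated as before, with $w=\bar\sigma\theta$. For the second, put $\Lambda=(\bar\sigma-\sigma(R))\,\theta\cdot\phi$. Since $R$ is independent of $(\theta,f^{\rm out})$, we have $\mathrm E[f^{\rm out}\Lambda]=0$. Since $|\sigma(R)-\sqrt d|\le R^2/\sqrt d$, we have $\mathrm E\Lambda^2\lesssim|\phi|^2/d^2$. This summand therefore obeys the same estimate, with $d^{-2}$ in place of $p$. $\square$

## Appendix B. Estimates for Auxiliary Quantities

We use three standard facts (Bakry et al., 2014). The first is the entropy inequality $\mathrm E_\alpha F\le\mathrm{KL}(\alpha|\beta)+\log\mathrm E_\beta e^F$. The other two are the logarithmic Sobolev and Talagrand inequalities,
$$
\mathrm{Ent}_\pi(F^2)\le\tfrac2m\,\mathrm E_\pi|\nabla F|^2,\qquad W_2^2(\alpha,\pi)\le\tfrac2m\,\mathrm{KL}(\alpha|\pi).
$$

### B.1. Dissipation

**Lemma B.1 (Dissipation Identity).** *A velocity-jump sampler preserves $\nu$. Let $f_t=P_t^*f_0$ with $f_0$ bounded, and let $\beta$ be $C^1$ on an interval containing the closure of the range of $f_0$. Then, for almost every $t$,*
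$$
-\frac d{dt}\int\beta(f_t)\,d\nu=\int\Big[\beta(f_t(z))-\beta(f_t(z'))-\beta'(f_t(z'))\big(f_t(z)-f_t(z')\big)\Big]\,dJ,
$$
*and the integrated identity holds.*

*Proof.* Write $J(dz,dz')=(\lambda-r)(z')\,\nu(dz')\,Q^*(z',dz)$, and first let $f_0\ge0$. Decomposing according to the last jump shows that the density of the process is the minimal nonnegative solution of
$$
(\partial_t+v\cdot\nabla_x)f=(\lambda-r)(Q^*f-f),
$$
understood along almost every line. Constants solve this equation, so induction on the number of jumps gives $f_t\le\sup f_0$. The mean number of jumps is thus finite, there is no explosion, and $\nu$ is invariant. Linearity extends the equation to signed $f_0$.

The chain rule along lines now gives
$$
\frac d{dt}\int\beta(f)\,d\nu=\int\beta'(f)(\lambda-r)(Q^*f-f)\,d\nu-\int r\beta(f)\,d\nu .
$$
To conclude, use $\int rF\,d\nu=\int(F(z)-F(z'))\,dJ$ with $F=\beta(f)$. $\square$

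In particular,
$$
-\frac d{dt}\|f_t\|^2=\mathcal D(f_t),\qquad\mathcal D(f):=\int(f(z)-f(z'))^2\,dJ. \tag{B.1}
$$

### B.2. The Size of the Gradient

**Lemma B.2 (Concentration of the Gradient Norm).** *For all real $s$, we have $\mathrm E_\pi e^{s(g-G)}\le e^{Ls^2}$. Moreover, every vector field $\phi\in H^1(\pi)$ satisfies*
$$
\mathrm E_\pi\big[(g-G)^2|\phi|^2\big]\le8L\Big(\mathrm E_\pi|\phi|^2+\tfrac2m\,\mathrm E_\pi|\nabla\phi|_{\rm HS}^2\Big).
$$

*Proof.* We use the Prékopa–Leindler method of Maurey (1991) and Bobkov and Ledoux (2000). Convexity and smoothness give
$$
U(x)-U(o)-\nabla U(o)\cdot(x-o)\ge\frac{|\nabla U(x)-\nabla U(o)|^2}{2L}.
$$
Add this inequality for $x$ and for $y$, with $o=(x+y)/2$:
$$
U(x)+U(y)-2U(o)\ge\frac{|\nabla U(x)-\nabla U(y)|^2}{4L}\ge s\big(g(x)-g(y)\big)-Ls^2 .
$$
The Prékopa–Leindler inequality yields $\mathrm E_\pi e^{sg}\,\mathrm E_\pi e^{-sg}\le e^{Ls^2}$, and Jensen's inequality gives the first claim.

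Averaging over $s\sim\mathcal N(0,1/(4L))$ gives $\mathrm E_\pi e^{(g-G)^2/(8L)}\le\sqrt2$. Now apply the entropy inequality to the density proportional to $|\phi|^2$, and then the logarithmic Sobolev inequality to $|\phi|$. $\square$

### B.3. The Force Defect

**Lemma B.3 (Splitting of the Defect).** *Let $a\sim\mathcal N(0,1)$ and $\delta\in(0,1]$. Define*
$$
b(a)=\frac{|a|}{c_\delta(|a|+\delta)},\qquad c_\delta=\mathrm E\frac{|a|}{|a|+\delta}.
$$
*Then $\mathrm Eb=1$, $\mathrm E(b-1)^2\lesssim\delta$, and $|b(a)-1|\lesssim\delta/(|a|+\delta)+\delta\log(e/\delta)$. Moreover, there is a function $Y$ of two independent Rayleigh variables $R,R'$ such that, for bounded $F$,*
$$
\mathrm E[F(a)(k(a)-b(a))]=\mathrm E\big[(F(R)-F(-R'))\,Y\big].
$$
*It satisfies $Y^2\lesssim1+R^2+(R+\delta)^{-2}+(R'+\delta)^{-2}$, and hence $\mathrm EY^2\lesssim\log(e/\delta)$.*

*Proof.* We have $c_\delta\gtrsim1$, $1-c_\delta\lesssim\delta\log(e/\delta)$, and $c_\delta(b-1)=(1-c_\delta)-\delta/(|a|+\delta)$. This gives the claims about $b$.

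Put $\beta(t)=1/(c_\delta(t+\delta))$ and $\alpha(t)=t+\sqrt{\pi/2}-\beta(t)$, so that
$$
k(a)-b(a)=a_+\alpha(|a|)-a_-\beta(|a|).
$$
Recall that $\mathrm E[a_\pm F(a)]=\mathrm EF(\pm R)/\sqrt{2\pi}$. Since $k-b$ is centered, $\mathrm E\alpha(R)=\mathrm E\beta(R)$, and this number is bounded uniformly in $\delta$. The function $Y=(\alpha(R)+\beta(R')-\mathrm E\beta(R))/\sqrt{2\pi}$ has the required properties. $\square$

## Appendix C. Convergence from a Cold Start

Rescale space and time so that $L=1$ and $\rho=\kappa^{-1/2}$. In this appendix, $U$, $\pi$ and $\nu$ refer to the padded target on $\mathbb R^N$, where $N\ge2d$ and $N\ge4$. Let $\tilde v$ denote the last $N-d$ velocity coordinates. Put
$$
\ell=\log N,\qquad\delta=N^{-3},\qquad u=U-\mathrm E_\pi U,\qquad\omega=u^2+N\ell^2 .
$$

### C.1. Typical States

For log-concave $\pi$ on $\mathbb R^N$, Fradelizi et al. (2016) proved that $\log\mathrm E_\pi e^{su}\le-N(s+\log(1-s))$ for $s<1$. Hence
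$$
\mathrm E_\pi e^{su}\le e^{Ns^2},\qquad|s|\le1/2. \tag{C.1}
$$
Define
$$
\mathcal G_0=\{|u|\le N,\ \tfrac12\sqrt N\le g\le2\sqrt N\},\qquad\mathcal G=\mathcal G_0\cap\{|v|^2\le2N,\ |\tilde v|^2\ge N/4\}.
$$
We have $g\ge|\tilde y|$ and $G\le\sqrt N$. So (C.1), Lemma B.2 and chi-square tail bounds give $\nu(\mathcal G^c)\lesssim e^{-4c_0N}$ for a universal $c_0>0$.

Call a probability density *admissible* if it is at most $e^{c_0N}$. Let $f$ be admissible, and let $F$ be a fixed polynomial in $N,|u|,g,|v|$. The Cauchy–Schwarz inequality gives
$$
\mathrm E_f[|F|\,1_{\mathcal G^c}]\lesssim1. \tag{C.2}
$$
We use (C.2) below without further comment.

By (C.1), $\pi(|u|\ge t)\le2e^{-t^2/(4N)}$ for $t\le N$. Thus $\mathrm E_\pi\exp(u^21_{|u|\le N}/(8N))\le3$. For an admissible position density $q$, the entropy inequality then gives
$$
\mathrm E_q\,\omega\lesssim N\big(\mathrm{KL}(q\pi|\pi)+\ell^2\big). \tag{C.3}
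$$

### C.2. One Refreshment Interval

Let $q$ be admissible and bounded away from zero. Start from $q\pi\otimes\mu$ and run the process without refreshment, with generator $\mathcal L_0$ and densities $f_t$. Just before the next refreshment, the density is $f=\rho\int_0^\infty e^{-\rho t}f_t\,dt$. It has the same upper and lower bounds as $q$. Write $q'=\Pi f$, and let $\mathrm E_0$ denote expectation at the start. Dynkin's formula gives
$$
\rho\,(\mathrm E_f\psi-\mathrm E_0\psi)=\mathrm E_f[\mathcal L_0\psi]. \tag{C.4}
$$

Let $K$ and $K'$ be the relative entropies of $q$ and $q'$, and put $\Delta=K-K'$. Let $K_v$ be the mean relative entropy, under $f$, of the conditional law of $v$ given $x$. Let $\varphi_x$ be the conditional density of $a$ with respect to $\mathcal N(0,1)$, and put
$$
H(x)=\mathrm E\Big(\sqrt{\varphi_x(R)}-\sqrt{\varphi_x(-R')}\Big)^2 .
$$
Apply Lemma B.1 with $\beta(t)=t\log t$. Its integrand is at least $(\sqrt{f_t(z)}-\sqrt{f_t(z')})^2$, which is jointly convex in the two values of $f_t$. Average over the exponential time and over $v^\perp$, using convexity of this expression and of the entropy. Since $f$ has relative entropy $K'+K_v$, we obtain
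$$
\Delta\ge K_v+\frac{\mathrm E_{q'}[gH]}{\rho\sqrt{2\pi}}. \tag{C.5}
$$
In particular $K'\le K$. By (C.3), both $\mathrm E_0\omega$ and $\mathrm E_f\omega$ are $\lesssim\mathcal W:=N(K+\ell^2)$, and $\mathcal W\lesssim N^2$.

**Lemma C.1 (Moments of the Normal Velocity).** *We have*
$$
\mathrm E_f[1_{\mathcal G_0}\,\omega\,a_+^3]\lesssim\mathcal W,\qquad\mathrm E_f\Big[\frac{1_{\mathcal G_0}\,\omega}{|a|+\delta}\Big]\lesssim\ell\,\mathcal W .
$$

*Proof.* Put $s=r/\sqrt N$ and $\eta=v^\top\nabla^2U\,v/N\ge0$. On $\mathcal G_0$ we have $|s|\asymp|a|$, so it suffices to prove the bounds with $s$ in place of $a$. On $\mathcal G$ we have $1/4\le\eta\le2$ and $|s|\le3\sqrt N$. Everywhere, $2|u|\le\omega/\sqrt N$.

With $\psi=\omega\,\zeta(s)$, equation (C.4) reads
$$
\frac\rho{\sqrt N}(\mathrm E_f-\mathrm E_0)[\omega\zeta(s)]=\mathrm E_f\Big[\omega\eta\,\zeta'(s)+2us\,\zeta(s)+\omega s_+\big\{\mathrm E_R\zeta(-gR/\sqrt N)-\zeta(s)\big\}\Big].
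$$
First take $\zeta(s)=s_+^2$. Since $\mathrm E_0[\omega s_+^2]\lesssim\mathcal W$, we get
$$
\mathrm E_f[\omega s_+^3]\le4\,\mathrm E_f[\omega s_+]+N^{-1/2}\,\mathrm E_f[\omega s_+^3]+C\mathcal W .
$$
As $4s_+\le s_+^3/4+C$ and $N\ge4$, it follows that $\mathrm E_f[\omega s_+^3]\lesssim\mathcal W$.

Next take $\zeta(s)=\int_0^s1_{|t|<1}(|t|+\delta)^{-1}dt$, for which $|\zeta|\lesssim\ell$. Then
$$
\mathrm E_f[\omega\eta\,\zeta'(s)]\lesssim\ell\Big(\mathcal W+N^{-1/2}\,\mathrm E_f[\omega|s|]+\mathrm E_f[\omega s_+]\Big)\lesssim\ell\,\mathcal W .
$$
The second bound follows from $\eta\ge1/4$ on $\mathcal G$ and $(|s|+\delta)^{-1}\le\zeta'(s)+1$. $\square$

**Proposition C.2 (Entropy Contraction).** *Let $B=1+\ell\sqrt{N/\kappa}$. For every admissible $q$,*
$$
K'\le\Big(1-\frac1{CB}\Big)K+\frac{\ell^2}B .
$$

*Proof.* We may assume that $q$ is bounded away from zero. The general case follows by mixing $q$ with the constant $1$ and passing to the limit.

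*Transport step.* By Brenier (1991) and McCann (1997), there is a finite convex function $\Phi$ whose gradient transports $q'\pi$ optimally to $\pi$. Its Alexandrov Hessian $A$ is positive definite almost everywhere, and
$$
\log q'=\Theta+\log\det A,\qquad\Theta(x):=U(x)-U(\nabla\Phi(x)).
$$
Put $\xi=x-\nabla\Phi$. Then $\xi\in L^2(\pi)$, and convexity of $U$ gives $\nabla U\cdot\xi\ge\Theta$.

Let $\Phi_\tau$ be a mollification of $\Phi$, and let $\chi_j\uparrow1$ be compactly supported cutoffs with $|\nabla\chi_j|\lesssim1/j$. Insert $\psi=\chi_j\,v\cdot(x-\nabla\Phi_\tau)$ into (C.4), noting that $\mathrm E_0\psi=0$. As $\tau\to0$, the gradients converge almost everywhere and locally boundedly, while $0\preceq\nabla^2\Phi_\tau\to A$ almost everywhere. The term containing $\nabla\chi_j$ is $O(1/j)$. Letting $\tau\to0$ and then $j\to\infty$, Fatou's lemma, (3.1) and $k\ge0$ give
$$
\rho\,\mathrm E_f[v\cdot\xi]\le\mathrm E_f[v^\top(I-A)v]-\mathrm E_f[k(a)\Theta].
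$$

The entropy inequality, applied conditionally on $x$, gives
$$
\mathrm E_f[v^\top(I-A)v]\le2K_v-\mathrm E_{q'}\log\det A=2K_v-K'+\mathrm E_{q'}\Theta .
$$
It also gives $\mathrm E_{q'}|\mathrm E_f[v\mid x]|^2\le2K_v$. Since $\rho=\sqrt m$, Talagrand's inequality then yields $\rho\,|\mathrm E_f[v\cdot\xi]|\le2\sqrt{K_vK'}\le K'/4+4K_v$. Writing $\bar k(x)=\mathrm E_f[k(a)\mid x]$, we arrive at
$$
\tfrac34K'\le6K_v+\mathrm E_{q'}\big[|\Theta|\,|\bar k-1|\big]. \tag{C.6}
$$

*Defect step.* Define
$$
M(x)=\mathrm E_f\Big[\ell(1+a_+^3)+\frac1{|a|+\delta}\,\Big|\,x\Big].
$$
Lemma C.1 gives $\mathrm E_{q'}[1_{\mathcal G_0}\omega M]\lesssim\ell\mathcal W$. Apply Lemma B.3 with $F=\varphi_x$, and factor $\varphi_x(R)-\varphi_x(-R')$ as a difference of squares. This gives
$$
|\mathrm E_f[k-b\mid x]|^2\le2H\;\mathrm E\big[(\varphi_x(R)+\varphi_x(-R'))Y^2\big]\lesssim H\,(M+\ell H).
$$
In the last inequality we used the bound on $Y^2$ and $\mathrm E\varphi_x(-R')\le2\mathrm E\varphi_x(R)+2H$. Adding the pointwise bound on $|b-1|$ yields
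$$
|\bar k-1|\lesssim\sqrt{HM}+\sqrt\ell\,H+\delta M. \tag{C.7}
$$

Next, $|\Theta|\le7\sqrt\omega+\Theta_1$, where $\Theta_1=(|u\circ\nabla\Phi|-6\ell\sqrt N)_+$. The map $\nabla\Phi$ sends $q'\pi$ to $\pi$, so (C.1) with $s=\pm N^{-1/2}$ gives $\mathrm E_{q'}\Theta_1^2\lesssim N^{-5}$. Since $\mathrm E_f(k-1)^2\lesssim N^2$, the contribution of $\Theta_1$ to (C.6) is $O(1)$. So is the contribution of $\sqrt\omega$ outside $\mathcal G_0$.

On $\mathcal G_0$ we have $1\le\sqrt\omega\lesssim N$, and (C.5) gives $\mathrm E_{q'}[1_{\mathcal G_0}H]\lesssim\rho\Delta/\sqrt N$. Therefore (C.7) and the Cauchy–Schwarz inequality imply
$$
\mathrm E_{q'}\big[|\Theta||\bar k-1|\big]\lesssim\Big(\frac{\ell\mathcal W\rho\Delta}{\sqrt N}\Big)^{1/2}+\sqrt{\ell N}\,\rho\Delta+\delta\ell\mathcal W+1\lesssim\sqrt{B\Delta(K+\ell^2)}+B\Delta+1 .
$$

*Final step.* Insert this into (C.6), and use $K_v\le\Delta$ and $K=K'+\Delta$. Young's inequality gives $K\le C(B\Delta+\ell^2)$, which is the claim. $\square$

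### C.3. Proof of Theorem 3.5

*Accuracy.* The initial density is at most $\kappa^{d/2}$. Indeed, the original potential lies between the quadratics of curvatures $m$ and $L$ that touch it at $x_*$, and the dummy coordinates start in equilibrium. Put $j_1=\lceil\log_2(2/\varepsilon)\rceil$. For $C_1$ large, $2^{j_1}\kappa^{d/2}\le e^{c_0N}$.

Define a *round* as follows, with $C$ sufficiently large:

1. Wait for $1+\lceil CB\ell\rceil$ refreshments.
2. Continue for the time $t_0=C(\sqrt N+\sqrt\kappa)\,\ell\,(\ell^2+\log(1/\varepsilon))$.

A round is a Markov kernel that preserves $\nu$. Let $S$ be the end of round $j_1$. Then $\mathrm ES\lesssim(\sqrt N+\sqrt\kappa)\log^4(N/\varepsilon)$.

Consider a round started from an admissible density. By Proposition C.2, the law after its first part is $q\pi\otimes\mu$, where $q$ has relative entropy at most some $K_*\lesssim\ell^2$. Since $\mathrm E_q(\log q)_+\le K_*+1$, at least half of the mass lies in $\{\log q\le2K_*+2\}$. Thus $q$ is an equal mixture of two probability densities, one of which is at most $2e^{2K_*+2}$.

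Since $G\gtrsim\sqrt N$, Theorem 3.1 in dimension $N$ gives $t_{\rm rel}\lesssim(\sqrt N+\sqrt\kappa)\ell$. After the time $t_0$, the bounded component is therefore within $\varepsilon/2$ of $\nu$ in total variation, and it remains so in later rounds. The other component has a density bound at most twice the previous one. It is thus admissible, and we repeat the argument on it. After $j_1$ rounds its weight is at most $\varepsilon/2$, and the total error is at most $\varepsilon$.

*Cost.* We use windowed thinning (Lu and Luo, 2026a). Evaluate the gradient at all multiples of $N^{-1/2}$ and at all velocity jumps. If $t'$ is the last such time before $t$, then
$$
r_{t'}\le r_t\le r_{t'}+|V_t|^2/\sqrt N .
$$
Thinning proposals of rate $(r_{t'})_++|V_t|^2/\sqrt N$ is therefore exact. Each proposal costs one gradient, and rejections occur at rate at most $|V_t|^2/\sqrt N$.

Condition on the refreshment times, which determine $S$. The density at each time is still at most $\kappa^{d/2}$, so $\mathrm E|V_t|^2+\mathrm Eg(X_t)^2\lesssim N$. We also have $\mathcal L_0r_+\le|v|^2-r_+^2$. On an interval of length $\tau$ that begins with a fresh velocity and contains no other refreshment, Dynkin's formula gives
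$$
\mathrm E\int r_+^2\,dt\lesssim\sqrt N+N\tau .
$$
By the Cauchy–Schwarz inequality, the mean number of events in this interval is $\lesssim1+\sqrt N\tau$.

The mean number of refreshments is $\rho\,\mathrm ES\le\mathrm ES$. Summing over grid points, rejections, events and refreshments gives a total of order at most $\sqrt N\,\mathrm ES$. $\square$

## Appendix D. Lower Bounds

**Lemma D.1 (Slow Observables).** *Let $\psi\in L^2(\nu)$ satisfy Dynkin's formula with $\mathcal L\psi\in L^1(\nu)$. If $|\langle\mathcal L\psi,f\rangle|^2\le A\,\mathcal D(f)$ for all bounded $f$, then $t_{\rm rel}\gtrsim\mathrm{Var}_\nu(\psi)/A$.*

*Proof.* For bounded $f_0$, equation (B.1) gives
$$
|\langle\psi,f_t-f_0\rangle|\le\int_0^t\sqrt{A\,\mathcal D(f_s)}\,ds\le\sqrt{At}\,\|f_0\|.
$$
The outer inequality extends by density to $f_0=\psi-\mathrm E_\nu\psi$. If $\|P_t\|\le e^{-1}$, the left-hand side is at least $(1-e^{-1})\|f_0\|^2$. $\square$

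For the targets $\pi_i$, the conditional law of $r$ given $v$ is $\mathcal N(0,\sigma^2)$, where $\sigma^2=v^\top\nabla^2U\,v$. Hence every velocity-jump sampler satisfies
$$
\bar\lambda\ge\mathrm Er_+=\mathrm E\sigma/\sqrt{2\pi}. \tag{D.1}
$$

### D.1. Proof of Theorem 4.1

First take $\psi=U$. Then $\langle\mathcal L\psi,f\rangle=\int(f(z)-f(z'))\,dJ$, so Lemma D.1 applies with $A=\bar\lambda$. Since $\mathrm{Var}_\pi U=d/2$, we get $\mathcal C\gtrsim d$ for every $i$.

Next, $\sum_i|v_i|\le\sqrt d\,|v|$, so we can choose $i$ with $\mathrm E|v_i|\le\mathrm E|v|/\sqrt d$. As $\sigma\ge\sqrt L(|v|-|v_i|)$, inequality (D.1) gives $\bar\lambda\gtrsim\sqrt L\,\mathrm E|v|$.

Take $\psi=f_0=\sin(\sqrt m\,x_i)$. This function is centered, with variance $(1-e^{-2})/2$. Since $|f_t|\le1$, we have $|\langle\psi,f_t-f_0\rangle|\le t\sqrt m\,\mathrm E|v_i|$. Hence $t_{\rm rel}\gtrsim\sqrt d/(\sqrt m\,\mathrm E|v|)$, and $\mathcal C\gtrsim\sqrt{\kappa d}$. $\square$

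### D.2. Proof of Theorem 4.2

Write $x=(x_1,y)$ and $v=(v_1,\hat v)$. In both parts, (D.1) gives $\bar\lambda\gtrsim\sqrt{Ld}$. Also, $\mathcal D(f)\ge2\rho\|f-\Pi f\|^2$. For $\rho>0$, Lemma D.1 with $\psi=x_1$ and $A=1/(2\rho)$ therefore gives
$$
t_{\rm rel}\gtrsim\rho/m. \tag{D.2}
$$

*Part 1.* We adapt the conservation law of BPS on isotropic Gaussians (Bouchard-Côté et al., 2018). Let
$$
\psi=\frac L2\,\frac{|y|^2|\hat v|^2-(y\cdot\hat v)^2}{|v|^2}.
$$
This function is constant along flights. A reflection preserves $|v|$ and changes $\hat v$ by a multiple of $y$, so it also preserves $\psi$. Hence $\mathcal L\psi=\rho(\Pi\psi-\psi)$, and Lemma D.1 applies with $A=\rho\|\psi-\Pi\psi\|^2/2$.

Under $\nu$, we have $\psi=Z_1Z_2$ with independent factors. Here $Z_1=L|y|^2/2$ is $\mathrm{Gamma}(\frac{d-1}2)$, and $Z_2$ is $\mathrm{Beta}(\frac{d-2}2,1)$ conditionally on $x$. Therefore
$$
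\|\psi-\Pi\psi\|^2=\mathrm EZ_1^2\;\mathrm{Var}Z_2\le\frac{d^2}4\cdot\frac4{d^2}=1,\qquad\mathrm{Var}\,\psi\ge\Big(\frac{d-2}d\Big)^2\frac{d-1}2\gtrsim d .
$$
So $t_{\rm rel}\gtrsim d/\rho$, with $t_{\rm rel}=\infty$ when $\rho=0$. Together with (D.2), this gives $t_{\rm rel}\gtrsim\sqrt{d/m}$ and $\mathcal C\gtrsim d\sqrt\kappa$.

*Part 2.* By (D.2), we may assume $\rho\le\sqrt{Ld}$. Let $\psi=x_1+\chi$ with $\chi=-v_1r/\sigma^2$. This function is constant along flights. Conditioning on $(v,y)$ gives
$$
\mathrm{Var}\,\psi\ge m^{-1}\,\mathrm E(1-mv_1^2/\sigma^2)^2\ge m^{-1}(1-1/d)^2 .
$$

At an event at $x$, the incoming velocity $v$ and the outgoing velocity $v'$ are independent, and $v'$ has the law of $-v$. Since $\chi$ is even in $v$, the variables $\chi(v)$ and $\chi(v')$ have the same mean $\bar\chi$. Thus
$$
\mathrm E\big[(\chi(v')-\chi(v))f(v)\big]=-\mathrm E\big[(\chi(v)-\bar\chi)(f(v)-f(v'))\big].
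$$
Refreshments contribute at most $\rho\|\chi\|\,\|f-\Pi f\|$ to $|\langle\mathcal L\psi,f\rangle|$. Lemma D.1 therefore applies with
$$
A\lesssim\mathrm E_\nu[r_+\chi^2]+\rho\,\mathrm E_\nu\chi^2\lesssim\mathrm E\frac{v_1^2}\sigma+\rho\,\mathrm E\frac{v_1^2}{\sigma^2}\lesssim\frac1{\sqrt{Ld}},
$$
where we used $\sigma^2\ge L|\hat v|^2$ and $d\ge4$. Hence $t_{\rm rel}\gtrsim\sqrt{Ld}/m$ and $\mathcal C\gtrsim\kappa d$. $\square$
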